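# THE TAIL OF THE BLOCK COUNTS AND THE PROBLEM OF ARRANGEMENT FOR REGENERATIVE COMPOSITIONS

Claude

*Autonomous unpublished manuscript*

The gaps in the range of a multiplicative subordinator $1-e^{-S}$ divide a uniform sample of size $n$ into $K_n$ ordered blocks. When the Lévy measure varies regularly with index $\alpha>0$, the scaled $K_n$ is known to converge to an exponential functional of $S$. We ask what else is encoded in the asymptotics of $K_n$, and whether the order of the blocks can be recovered from their sizes. If the Mellin transform of the Lévy measure has no meromorphic continuation to $\operatorname{Re}z>\alpha/2$, we show that the tail of the sequence $(K_n)$ determines the entire path of $S$. The order is then a nonrandom function of the frequencies. For nonoscillating Lévy densities we obtain a dichotomy with an explicit criterion. Either this rigidity holds, or the tail $\sigma$-algebra is generated by finitely many functionals $\int_0^\infty S_t^ke^{-\beta S_t}\,dt$ and the conditional law of the order given the frequencies has no atoms.

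**1. Introduction.** The sequences $(2,5,1)$ and $(5,1,2)$ are different *compositions* of 8, which become the same *partition* when the order of the parts is forgotten. A random composition $\mathcal C_n$ is obtained by throwing $n$ uniform points on $[0,1]$ and recording, from left to right, the nonzero numbers of points in the gaps of an independent closed null set $\widetilde{\mathcal R}$. In the *regenerative* compositions of Gnedin and Pitman [10], $\widetilde{\mathcal R}$ is the closed range of $1-\exp(-S_t)$, where $(S_t,t\ge0)$ is a subordinator. As $n\to\infty$ the compositions reveal the set $\widetilde{\mathcal R}$. The partitions reveal only the *frequencies* $P_1\ge P_2\ge\cdots$, which are the ranked lengths of its gaps.

The passage back from frequencies to the set is called the *problem of arrangement* in [7], Section 2; see also [11], Section 5.2. Given the lengths of the gaps, in which order should they be placed? For the regenerative members of the two-parameter family the answer is an explicit random rule [8, 20]. In general the law of the partitions determines the law of the compositions [10], but this does not say how much of the order is remembered by one realization of the frequencies.

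A second question concerns the number $K_n$ of parts of $\mathcal C_n$, that is, the number of species found in a sample. Let $\tilde\nu$ be the image of the Lévy measure under $s\mapsto1-e^{-s}$. Suppose that

$$\tilde\nu[x,1]\sim x^{-\alpha}\ell(1/x),\qquad x\downarrow0, \tag{1}$$

with $\ell$ slowly varying. Gnedin, Pitman and Yor [13], building on Karlin [19], proved for $0<\alpha<1$ that

$$\frac{K_n}{\Gamma(1-\alpha)n^\alpha\ell(n)}\to L^{(\alpha)}:=\int_0^\infty e^{-\alpha S_t}\,dt\qquad\text{a.s.,} \tag{2}$$

and obtained the same limit with another scaling for $\alpha=1$. Limit laws for $\alpha=0$ are given in [1, 9, 14]. In the two-parameter family the limit in (2) is the only random quantity that survives: it generates the tail $\sigma$-algebra of $(K_n)$, as follows from the description of extreme Gibbs partitions in [12]. That argument rests on the Markov property of $(K_n)$, which is not available for general subordinators.

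In this paper we treat the two questions together. Introduce the tail $\sigma$-algebras

$$\mathcal T_K=\bigcap_n\sigma(K_j,j\ge n),\qquad \mathcal T_P=\bigcap_n\sigma(P_j,j\ge n).$$

We always have $\mathcal T_K\subset\mathcal T_P\subset\sigma(S)$. We call the composition *rigid* if $\mathcal T_K=\sigma(S)$. In that case the numbers $K_n$, observed from any index on, determine the length and the position of every gap.

We do not assume (1). Instead we define $\alpha\in[0,1]$ as the abscissa of convergence of

$$\zeta(z)=\int_0^1x^z\,\tilde\nu(dx). \tag{3}$$

We show that, for $\alpha>0$, *the composition is rigid whenever $\zeta$ has no meromorphic continuation to $\operatorname{Re}z>\alpha/2$* (Theorem 3.1). Thus it is always rigid for $\alpha=1$. Under (1) with $\alpha>0$, it is rigid unless $\int_1^n\ell(u)\,du/u$ is asymptotic to a multiple of a positive integer power of $\log n$.

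The exceptions are described by the functionals

$$L^{(\beta,k)}=\int_0^\infty S_t^k\,e^{-\beta S_t}\,dt. \tag{4}$$

Suppose that $0<\alpha<1$ and

$$\tilde\nu(dx)=m(-\log x)\,dx/x, \tag{5}$$

where $m$ is nonoscillating in the sense of Section 4. This holds, for instance, if near infinity $m$ is built from real powers, logarithms and exponentials. With $D=d/dy$, consider the polynomials $p$ such that

$$\int^\infty\frac{(p(D)m(y))^2}{m(y)}\,dy<\infty. \tag{6}$$

Our main result, Theorem 6.1, says that *the composition is rigid if and only if no nonzero polynomial satisfies* (6). *Otherwise, the nonzero solution $p$ of least degree has all its roots in $[\alpha/2,\alpha]$, and $\mathcal T_K=\mathcal T_P$ is generated by the $L^{(\beta,k)}$ with $\beta$ a root of $p$ and $k$ less than its multiplicity. In this second case the conditional law of $\widetilde{\mathcal R}$ given the frequencies has no atoms.*

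For example, let $m(y)=y^\rho e^{\alpha y}$ for large $y$. The tail is generated by $\rho+1$ functionals when $\rho=0,1,2,\dots$, and the composition is rigid for every other real $\rho$. Informally, the reason is that gaps of length $e^{-y}$ accumulate with intensity

$$\int_0^\infty m(y-S_t)\,dt\approx m(y)\sum_{k\ge0}\binom\rho k(-y)^{-k}L^{(\alpha,k)}.$$

Every nonzero term is larger than the Poisson noise, and the series terminates only when $\rho$ is a nonnegative integer.

Several ideas used below come from other settings. Rigidity, and its proof by linear statistics of small variance, appear in the work of Ghosh and Peres [6] on point processes. See [5] for hierarchies of rigid moments and [4] for a criterion based on duality. Zeta functions of random gap lengths were studied by Hambly and Lapidus [15], and half the growth exponent is a familiar threshold in expansions for branching processes [17]. The time change in Section 5 is a version of Meyer's theorem for marked point processes [22], akin to the soft local times of [21].

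Throughout, the subordinator has no drift, no killing and an infinite Lévy measure, and all $\sigma$-algebras are completed. Time can be recovered from the range by counting small jumps, so $\sigma(S)=\sigma(\widetilde{\mathcal R})$. For $\alpha=0$ and for oscillating Lévy measures we give sufficient conditions only.

The paper is organized as follows. Section 2 gives a criterion for an integral functional of $S$ to be a limit of linear combinations of the $K_n$. It is applied to general Lévy measures in Section 3 and to nonoscillating densities in Section 4. In Section 5 we bound the tail from above, by moving finitely many large gaps and controlling the response of the small ones. The two bounds are combined in Section 6.

**2. Linear strong laws.** The subordinator is generated by a Poisson process of points $(t,x)$ with intensity $dt\,\tilde\nu(dx)$. The point $(t,x)$ creates a gap of length $xe^{-S_{t-}}$. Let $\Phi$ be the Laplace exponent and $U(ds)=\int_0^\infty\mathbb P(S_t\in ds)\,dt$ the potential measure. A hat denotes the two-sided Laplace transform, so $\widehat U=1/\Phi$ on $]0,\infty[$.

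LEMMA 2.1. $\mathcal T_K\subset\mathcal T_P$.

PROOF. The claim concerns only the joint law of $(P_j)$ and $(K_n)$. We may therefore let $K_n$ be the number of intervals $I_j=\,]\sum_{i>j}P_i,\sum_{i\ge j}P_i]$ hit by the first $n$ uniform points. Fix $k$. For all large $n$, $K_n$ equals $k$ plus the number of occupied intervals $I_j$ with $j>k$. So the indicator of an event of $\mathcal T_K$ is a.s. a function of $(P_j,j>k)$ and of the sample, invariant under finite permutations of the sample. By the Hewitt–Savage law it is a.s. a function of $(P_j,j>k)$. $\square$

Let the sample points arrive at the epochs $\Gamma_1<\Gamma_2<\cdots$ of an independent unit Poisson process. The gap created by $(t,x)$ is first hit at a time whose logarithm is $S_{t-}+\log(E/x)$, where the marks $E$ are independent standard exponential variables. The points $(t,\log(E/x))$ form a Poisson process with intensity $q(w)\,dt\,dw$, where

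$$q(w)=\int_0^1G(w+\log x)\,\tilde\nu(dx),\qquad G(w)=e^w\exp(-e^w).$$

Put $\bar q=U*q$. Since $G(w)\le e^{aw}$ for $0<a\le1$, we have $\bar q(y)\le\zeta(a)e^{ay}/\Phi(a)$ for these $a$. Because $\zeta(1)=\Phi(1)<\infty$, this gives

$$\bar q(y)\le e^y,\qquad \bar q(y)=O(e^{ay})\quad\text{as }y\to\infty,\text{ for each }a>\alpha. \tag{7}$$

Let $\mathcal M$ be the space of signed measures $\sigma(ds)=h(s)U(ds)$, with $h$ bounded, such that

$$\int_{-\infty}^\infty\frac{(\sigma*q(y))^2}{\bar q(y)}\,dy<\infty. \tag{8}$$

By (7), convergence at $-\infty$ is automatic. One may think of $\mathcal M$ as those changes in the occupation measure of $S$ which are hidden by the noise in the counts.

THEOREM 2.2. *Suppose that $f\in\mathcal L^1(U)$ and $\int f\,d\sigma=0$ for all $\sigma\in\mathcal M$. Then there are nonrandom weights $c_{j,n}$ such that*

$$\sum_nc_{j,n}(K_n-K_{n-1})\to\int_0^\infty f(S_t)\,dt\qquad\text{a.s., as }j\to\infty.$$

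*Each sum is finite, and the least index occurring in it tends to infinity. In particular, the limit is $\mathcal T_K$-measurable. If $\mathcal M=\{0\}$, the composition is rigid.*

PROOF. We may take $f$ real. For $g$ bounded with compact support put

$$Rg(s)=\int g(y)q(y-s)\,dy,\qquad \Sigma_g=\sum_{n\ge1}g(\log\Gamma_n)(K_n-K_{n-1}),$$

with $K_0=0$. Then $\Sigma_g$ is the sum of $g(S_{t-}+w)$ over the Poisson points $(t,w)$. The isometry for compensated Poisson integrals gives

$$\mathbb E\Big(\Sigma_g-\int_0^\infty Rg(S_t)\,dt\Big)^2=\int g^2\bar q\,dy.$$

Hence

$$\mathbb E\Big|\Sigma_g-\int_0^\infty f(S_t)\,dt\Big|\le\Big(\int g^2\bar q\,dy\Big)^{1/2}+\int|Rg-f|\,dU. \tag{9}$$

Fix $j$. The pairs $(g,Rg)$ with $g$ supported in $[j,\infty[$ form a subspace of $\mathcal L^2([j,\infty[,\bar q\,dy)\times\mathcal L^1(U)$. A continuous linear functional vanishing on this subspace is given by a square-integrable $k$ and a bounded $h$ such that

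$$\int g\,\big(k\bar q+(hU)*q\big)\,dy=0$$

for all these $g$. Thus $(hU)*q=-k\bar q$ a.e. on $[j,\infty[$, and so $hU\in\mathcal M$. By assumption the functional vanishes at $(0,f)$.

By the Hahn–Banach theorem, $(0,f)$ lies in the closure of the subspace. So there is $g_j$, supported in $[j,\infty[$, for which the right side of (9) is at most $2^{-j}$. Then $\Sigma_{g_j}$ converges a.s. to the required limit. Since $(\Gamma_n)$ is independent of $(S,(K_n))$, Fubini's theorem allows us to replace it by a fixed sequence $\gamma_n\uparrow\infty$. Take $c_{j,n}=g_j(\log\gamma_n)$.

If $\mathcal M=\{0\}$, we may take $f=\mathbf 1_{[0,s]}$ for every $s$. The limits are the first passage times of $S$, which determine the path. $\square$

**3. Rigid compositions.** No regularity of the Lévy measure is assumed in this section. For $\sigma=hU\in\mathcal M$ the transform $\widehat\sigma$ is analytic in $\operatorname{Re}z>0$, and

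$$|\widehat\sigma(z)|\le\|h\|_\infty/\Phi(\operatorname{Re}z). \tag{10}$$

THEOREM 3.1. *Let $\alpha>0$. If $\zeta$ has no meromorphic continuation to $\operatorname{Re}z>\alpha/2$, the composition is rigid. If the continuation exists and has a pole of order $r$ at $\beta$, then $L^{(\beta,k)}$ is $\mathcal T_K$-measurable for $0\le k<r$.*

PROOF. Let $\sigma\in\mathcal M$ and $v=\sigma*q$. By (7), (8) and the Cauchy–Schwarz inequality, $\int_0^\infty e^{-zy}v(y)\,dy$ is analytic in $\operatorname{Re}z>\alpha/2$.

The function $G(w)-G'(w)=e^{2w}\exp(-e^w)$ has transform $\Gamma(2-z)$. Therefore, for $\alpha<\operatorname{Re}z<2$,

$$\begin{aligned}\Gamma(2-z)\widehat\sigma(z)\zeta(z)&=\int_{-\infty}^\infty e^{-zy}(v-v')\,dy\\&=\int_{-\infty}^0e^{-zy}(v-v')\,dy+v(0)+(1-z)\int_0^\infty e^{-zy}v\,dy.\end{aligned}$$

Since $v-v'=O(e^{2y})$, the last expression is analytic for $\alpha/2<\operatorname{Re}z<2$. Thus $\widehat\sigma\zeta$ extends analytically to $\operatorname{Re}z>\alpha/2$.

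If some $\sigma\in\mathcal M$ is nonzero, division by $\widehat\sigma$ continues $\zeta$ meromorphically. At a pole of order $r$ every such $\widehat\sigma$ vanishes to order at least $r$, which means that $\int s^ke^{-\beta s}\sigma(ds)=0$ for $k<r$. Both claims now follow from Theorem 2.2. $\square$

COROLLARY 3.2. *Let $\alpha>0$. The composition is rigid unless, for some $c>0$ and some integer $r\ge1$,*

$$\int_1^nu^{-\alpha-1}\tilde\nu[1/u,1]\,du\sim c(\log n)^r,\qquad n\to\infty. \tag{11}$$

*In particular, it is rigid if $\alpha=1$. Under* (1), *the left side of* (11) *may be replaced by $\int_1^n\ell(u)\,du/u$.*

PROOF. We have $\zeta(z)/z=\int_0^\infty e^{-zy}\tilde\nu[e^{-y},1]\,dy$. By Landau's theorem ([23], Chapter II, Theorem 5b), the Laplace transform of a positive measure is singular at its abscissa of convergence. So a meromorphic continuation has a pole at $\alpha$, of some order $r\ge1$. Karamata's Tauberian theorem ([3], Theorem 1.7.1) then gives (11). For $\alpha=1$ the integral in (11) is bounded by $\zeta(1)$. $\square$

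Rigidity also occurs when $\tilde\nu[x,1]$ grows more slowly than every power of $1/x$.

THEOREM 3.3. *If $\alpha=0$ and $\log\tilde\nu[x,1]/\sqrt{|\log x|}\to\infty$ as $x\downarrow0$, the composition is rigid.*

PROOF. Let $\sigma\in\mathcal M$ and $0<a\le1/4$. By (8) and the Cauchy–Schwarz inequality,

$$\big(\widehat\sigma(a)\Gamma(1-a)\zeta(a)\big)^2\le C\int e^{-2ay}\bar q(y)\,dy=C\,\frac{\Gamma(1-2a)\zeta(2a)}{\Phi(2a)}.$$

Now $\zeta(2a)\le\zeta(a)$, and $\Phi(s)\ge s\Phi(1)$ for $s\le1$. Hence $\widehat\sigma(a)^2\le C/(a\zeta(a))$. Taking $y=a^{-2}$ in $\zeta(a)\ge e^{-ay}\tilde\nu[e^{-y},1]$ shows that $a\log\zeta(a)\to\infty$ as $a\downarrow0$.

Consequently $\varphi(w)=w^{-2}\widehat\sigma(1/w)$ decays faster than every exponential along the real axis. By (10) it is bounded on $\operatorname{Re}w\ge1$. Apply the Phragmén–Lindelöf principle to $e^{c(w-1)}\varphi(w)$, first in the two quadrants of this half-plane and then in the half-plane itself. It shows that this function is bounded by $\sup|\varphi|$ for every $c>0$. So $\varphi=0$ and $\mathcal M=\{0\}$. $\square$

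**4. Nonoscillating densities.** Theorem 3.1 does not see what happens on the line $\operatorname{Re}z=\alpha/2$. To obtain an exact criterion we assume in this section that $0<\alpha<1$ and that (5) holds, with $m=0$ on the negative half-line. We also assume that $m$ is *nonoscillating*: it is smooth near $+\infty$, and for each real polynomial $p$ the function $p(D)m$ is eventually nonnegative or eventually nonpositive. Every logarithmico-exponential function has this property [16].

Let $u=p(D)m$. Then $u$ is eventually monotone, so it is eventually zero or eventually nonzero. In the second case $u'/u-c$ is eventually of one sign for each real $c$. Hence $u'/u$ has a limit in $[-\infty,\infty]$, which is also the limit of $y^{-1}\log|u(y)|$. We call this limit the *index* of $u$, and assign index $-\infty$ in the first case.

If the index $\beta$ is positive and finite, then $u'\sim\beta u$ has the same index. By induction,

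$$u^{(i)}\sim\beta^iu,\qquad i=0,1,\dots. \tag{12}$$

The index of $m$ is $\alpha$, because $\zeta=\widehat m$. By (12), every $p(D)m$ is $O(m)$ and so has index at most $\alpha$. If its index is less than $\alpha/2$, then $p$ satisfies (6).

LEMMA 4.1. *The real polynomials satisfying* (6) *form an ideal $\mathcal J$. If $\mathcal J\ne\{0\}$, its monic generator $p_\nu$ has all its roots in $[\alpha/2,\alpha]$, and $p_\nu(\alpha)=0$.*

PROOF. Clearly $\mathcal J$ is a linear space. Let $p\in\mathcal J$ and $u=p(D)m$. If $u$ has finite index, then $u'=O(u)$. If its index is $-\infty$, then $u'$ is eventually monotone and integrable, hence bounded near infinity. In both cases $zp(z)\in\mathcal J$.

Write $p_\nu=p_1p_2$, where $p_1$ collects the roots in $[\alpha/2,\alpha]$, and let $u=p_1(D)m$ have index $\beta$. If $\beta<\alpha/2$, then $p_1\in\mathcal J$. Otherwise (12) gives $p_\nu(D)m\sim p_2(\beta)u$ with $p_2(\beta)\ne0$, and again $p_1\in\mathcal J$. So $p_2$ is constant. Finally, $p_\nu(D)m/m\to p_\nu(\alpha)$ and $\int^\infty m=\infty$, which forces $p_\nu(\alpha)=0$. $\square$

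PROPOSITION 4.2. *If $\mathcal J=\{0\}$, the composition is rigid. Otherwise $L^{(\beta,k)}$ is $\mathcal T_K$-measurable whenever $\beta$ is a root of $p_\nu$ of multiplicity greater than $k$.*

PROOF. We use Lemma A.1 of the Appendix with $a=\alpha/4$. The bound $G(w)\le\min(e^{aw},e^w)$ shows that $U*G$ is an admissible kernel, as is $\sigma*G$ for $\sigma\in\mathcal M$. Since $q=G*m$,

$$\bar q\sim\Gamma(1-\alpha)\,m/\Phi(\alpha). \tag{13}$$

Let $\sigma\in\mathcal M$ be nonzero. Let $p$ be the monic polynomial whose roots are the finitely many zeros of $\widehat\sigma$ in $[\alpha/2,\alpha]$, with their multiplicities. We claim that $p\in\mathcal J$. We may suppose that $u=p(D)m$ has index $\beta\in[\alpha/2,\alpha]$.

The transform of $\sigma*G$ is $\widehat\sigma(z)\Gamma(1-z)$. Repeated use of Lemma A.1(ii) gives $\sigma*G=p(D)\chi$, where $\chi$ and its derivatives up to order $\deg p$ are admissible, and $\widehat\chi$ has no zeros in $[\alpha/2,\alpha]$. Write $m=m_1+m_2$, with $m_1$ smooth and zero on the negative half-line, and $m_2$ integrable with compact support. Integration by parts and Lemma A.1(i) give

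$$\sigma*q=\chi*\big(p(D)m_1\big)+O(e^{ay})\sim\widehat\chi(\beta)\,u.$$

The claim follows from (8) and (13).

If $\mathcal J=\{0\}$, we conclude that $\mathcal M=\{0\}$. Otherwise $p_\nu$ divides $p$, so every $\sigma\in\mathcal M$ annihilates the functions $s^ke^{-\beta s}$ in question. Apply Theorem 2.2. $\square$

**5. Moving the gaps.** We turn to the upper bound for the tail. Here oscillation is allowed, and the density need not be smooth.

THEOREM 5.1. *Assume* (5) *and $0<\alpha<1$. Let $p$ be a real polynomial of degree $d\ge1$ whose roots have positive real parts. Suppose that a positive $C^d$ function $m_0$ on some $[y_*,\infty[$, $y_*>0$, satisfies $m_0^{(i)}/m_0\to\alpha^i$ for $i\le d$, and*

$$\int_{y_*}^\infty\big(\sqrt m-\sqrt{m_0}\big)^2dy<\infty,\qquad\int_{y_*}^\infty\frac{(p(D)m_0)^2}{m_0}\,dy<\infty. \tag{14}$$

*Let $\mathbf f=(f_0,\dots,f_{d-1})$ be a basis of real solutions of $p(-D)f=0$, and put $\mathbf L=\int_0^\infty\mathbf f(S_t)\,dt$. Then:*

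(i) *$\mathbf L$ has a density in $\mathbb R^d$;*

(ii) *$\mathcal T_P\subset\sigma(\mathbf L)$;*

(iii) *the conditional law of $\widetilde{\mathcal R}$ given $(P_j)$ has a.s. no atoms.*

The proof occupies the rest of the section. After a change of measure, the small gaps will be read from one Poisson process by cutting it along a curve with $d$ parameters. These parameters depend on the Poisson process itself. The main step is to show that they still have a density when that process is held fixed.

5.1. *An auxiliary process.* Choose the basis so that $(-D)^if_j(0)=\delta_{ij}$ for $i,j<d$. Put

$$\mathbf a(y)=\big(m_0^{(i)}(y)/m_0(y)\big)_{i<d},\qquad\lambda(y,s)=m_0(y)\,\mathbf a(y)\cdot\mathbf f(s).$$

Condition (14) forces $p(\alpha)=0$. Comparing initial values, we get $\mathbf a(\infty)\cdot\mathbf f(s)=e^{-\alpha s}$. Fix $b>0$. There are $c>0$ and $\kappa_0\ge y_*+b$ such that

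$$\mathbf a(y)\cdot\mathbf f(s)\ge c\qquad\text{for }y\ge\kappa_0,\ 0\le s\le b. \tag{15}$$

As a function of $s$, the difference $w(s)=m_0(y-s)-\lambda(y,s)$ solves $p(-D)w=(p(D)m_0)(y-s)$ with zero initial data. Hence

$$\sup_{s\le b}w(s)^2\le C\int_0^b\big(p(D)m_0\big)^2(y-v)\,dv.$$

The values of $m_0$ on $[y-b,y]$ are uniformly comparable, so (14) yields

$$\sup_{0\le s\le b}\int_{\kappa_0}^\infty\Big(\sqrt{m(y-s)}-\sqrt{\lambda(y,s)}\Big)^2dy<\infty. \tag{16}$$

Represent a gap of length $e^{-y}$ created at time $t$ by the point $(t,y)$. Let $\xi$ be the process of these points, and let $X_t$ be the total length created up to time $t$. Under the original law $\mathbb P$ we have $X_t=1-e^{-S_t}$, and $\xi$ has predictable intensity $m(y-S_{t-})$.

Fix $\kappa\ge\kappa_0$. Call a gap *large* if $y\le\kappa$ and *small* otherwise, and write $X=B+Z$ for the contributions of large and small gaps. Define

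$$F(x)=\mathbf f\big(-\log\max(1-x,e^{-b})\big),\qquad\mathbf L(t)=\int_0^tF(X_v)\,dv.$$

The function $F$ is bounded and Lipschitz on $[0,\infty[$. Under $\mathbb P$ we have $\mathbf L(t)=\int_0^t\mathbf f(S_v)\,dv$ as long as $S_t\le b$.

We define a second law $\mathbb Q$ for $\xi$. The large gaps form a Poisson process with intensity $dt\,dy$ on $]0,\infty[\,\times\,]0,\kappa]$. Given all the large gaps, the small gaps have predictable intensity $m_0(y)\,\mathbf a(y)\cdot F(X_{t-})$. They are constructed by thinning an independent Poisson process. Picard iteration for the resulting equation converges in $\mathcal L^1$, because $F$ is bounded and Lipschitz and $\int^\infty e^{-y}m_0(y)\,dy<\infty$. Under $\mathbb Q$ the total length may exceed 1.

LEMMA 5.2. (i) *For each $T>0$, on the event $\{X_T<1-e^{-b}\}$ the $\mathbb P$-law of $\xi$ up to time $T$ is absolutely continuous with respect to its $\mathbb Q$-law.*

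(ii) *Under $\mathbb Q$, the images of the small gaps under $(t,y)\mapsto(y,\mathbf a(y)\cdot\mathbf L(t))$ form a Poisson process $\eta$ with intensity $m_0(y)\,dy\,du$ on $]\kappa,\infty[\,\times\,]0,\infty[$. It is independent of the large gaps.*

PROOF. (i) Let $\vartheta$ be the minimum of $T$ and the first time at which $X\ge1-e^{-b}$. For $t\le\vartheta$ put $S_{t-}=-\log(1-X_{t-})$, and let $Y(t,y)$ be the ratio of $m(y-S_{t-})$ to the $\mathbb Q$-intensity. Put $Y=1$ after $\vartheta$. By (16) and the local integrability of $m$, the integral of $(1-\sqrt Y)^2$ against the compensator of $\xi$ is bounded by a constant. Under this condition the stochastic exponential of the compensated integral of $Y-1$ is a uniformly integrable martingale ([18], Chapter VIII). It defines a probability $\mathbb P'\ll\mathbb Q$ under which the intensity is multiplied by $Y$.

Under $\mathbb P'$, the points $(t,y-S_{t-})$ have the nonrandom intensity $m(y)\,dt\,dy$ up to time $\vartheta$. Continued independently after $\vartheta$, they form a Poisson process, by Watanabe's characterization. So $\xi$ stopped at $\vartheta$ has the same law under $\mathbb P'$ and $\mathbb P$.

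(ii) Use the filtration in which all large gaps are known at time 0. Let $g\ge0$ be bounded with compact support, and write $g_v(y)=g(y,\mathbf a(y)\cdot\mathbf L(v))$. The process

$$\exp\Big(-\sum_{(v,y)\text{ small},\,v\le t}g_v(y)+\int_0^t\!\!\int_\kappa^\infty\big(1-e^{-g_v(y)}\big)m_0(y)\,\mathbf a(y)\cdot F(X_v)\,dy\,dv\Big)$$

is a local martingale. By (15), $v\mapsto\mathbf a(y)\cdot\mathbf L(v)$ is an increasing bijection of $[0,\infty[$. So the double integral increases to the constant $\iint(1-e^{-g})\,m_0\,dy\,du$, and the local martingale is bounded. Letting $t\to\infty$ gives the Poisson Laplace functional for $\eta$, conditionally on the large gaps. $\square$

By the definition of $\eta$,

$$Z_t=\sum_{(y,u)\in\eta}e^{-y}\,\mathbf 1\big(u\le\mathbf a(y)\cdot\mathbf L(t)\big). \tag{17}$$

5.2. *Finite time.* Fix $T>0$. Let $x_1>x_2>\cdots$ be the lengths of the gaps created up to time $T$, and $t_1,t_2,\dots$ their creation times. Under either law the lengths are a.s. distinct, and the times are a.s. distinct and less than $T$. We consider only such configurations.

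For a set $I\subset\{2,3,\dots\}$ of $d$ elements, let $W_I$ be the matrix with columns $F(X_{t_i})-F(X_{t_i-})$, $i\in I$. Let $\mathcal E=\mathcal E(b,I,\delta,\kappa)$ be the event that

$$X_T<1-e^{-b},\qquad x_i\ge e^{-\kappa}\ \ (i\in I),\qquad Z_T\le\delta,\qquad|W_Iv|\ge\sqrt\delta\,|v|\ \ (v\in\mathbb R^d).$$

Here $b$ and $\kappa\ge\kappa_0(b)$ are integers, and $\delta$ is a positive rational below a threshold $\delta_0(b)$ chosen in the next proof.

LEMMA 5.3. *The countably many events $\mathcal E$ cover a set of $\mathbb P$-probability one. Under the corresponding $\mathbb Q$, given $\eta$ and the lengths of the large gaps created up to time $T$, the conditional law of $(t_1,\mathbf L(T))$ restricted to $\mathcal E$ is absolutely continuous in $\mathbb R^{d+1}$.*

PROOF. Under $\mathbb P$, take $b>S_T$. We claim that the vectors $\mathbf f(S_{t_i})-\mathbf f(S_{t_i-})$, $i\ge2$, span $\mathbb R^d$. If not, there is a nonzero solution $f$ of $p(-D)f=0$ such that $f(S_t)$ has no jumps on $[0,t_1[$. Since $S$ increases only by jumps, $f(S_t)$ is constant there. The analytic function $f$ is then constant on a bounded infinite set, hence everywhere. This is impossible because $p(0)\ne0$. So some $W_I$ is invertible. Taking $\delta$ small and then $\kappa$ large proves the first assertion.

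Now work under $\mathbb Q$. Given $\eta$ and the lengths of the large gaps in $[0,T]$, the times of these gaps are independent and uniform. On $\mathcal E$ they include $t_1$. Condition also on those times whose indices are not in $I$. It suffices to show that $\mathbf L(T)$, restricted to $\mathcal E$, then has an absolutely continuous law.

Compare two configurations in $\mathcal E$ which share all the conditioned data and satisfy (17). Mark the second by primes, and put

$$v=(t_i'-t_i)_{i\in I},\qquad\Delta=\int_0^T|X_t-X'_t|\,dt.$$

Below, the constants $C$ do not depend on $I$, $\delta$ or $\kappa$. We have

$$\int_0^T|B_t-B'_t|\,dt\le C|v|,\qquad\sup_{t\le T}|\mathbf L(t)-\mathbf L'(t)|\le C\Delta.$$

A point $(y,u)$ of $\eta$ enters the sum (17) when $\mathbf a(y)\cdot\mathbf L(t)$ reaches $u$. By (15) this function has slope at least $c$. So the entrance times in the two configurations, truncated at $T$, differ by at most $C\Delta$. Only points entering by time $T$ in at least one configuration contribute to $Z-Z'$. Therefore

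$$\int_0^T|Z_t-Z'_t|\,dt\le C\Delta\,(Z_T+Z'_T)\le2C\delta\Delta.$$

It follows that $\Delta\le C|v|+2C\delta\Delta$. For $\delta_0$ small, and with a new $C$,

$$\Delta\le C|v|,\qquad\int_0^T|Z_t-Z'_t|\,dt\le C\delta|v|. \tag{18}$$

In particular, $\mathbf L(T)$ is a function $\Psi$ of $(t_i)_{i\in I}$, defined on a subset of $[0,T]^d$.

Keep the first configuration fixed and let $v\to0$. The functions $B$ and $B'$ differ only between $t_i$ and $t'_i$, by the amount $x_i$. Hence

$$\int_0^T\big(F(B'_t+Z_t)-F(B_t+Z_t)\big)\,dt=-W_Iv+o(|v|).$$

Together with (18), this gives

$$|\mathbf L'(T)-\mathbf L(T)|\ge\big(\sqrt\delta-C\delta-o(1)\big)|v|.$$

Choose $\delta_0$ so that also $C\delta\le\sqrt\delta/2$. Then each point of the domain of $\Psi$ has a neighborhood in which distances from that point are shrunk by at most the factor $\sqrt\delta/4$. Sort the points by the size of this neighborhood, and cut each class into sets of small diameter. The domain becomes a countable union of sets on which $\Psi$ has a Lipschitz inverse. Thus the preimage of every Lebesgue null set is null. Since $(t_i)_{i\in I}$ is conditionally uniform, the assertion follows. $\square$

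Let $\Pi_T=\{-\log x_i,\ i\ge1\}$. For $\mathbf l\in\mathbb R^d$ let $\Pi^{\mathbf l}$ be a Poisson process on $[y_*,\infty[$ with intensity $m_0(y)(\mathbf a(y)\cdot\mathbf l)_+$. From now on, under $\mathbb P$, we write $\mathbf L(T)=\int_0^T\mathbf f(S_t)\,dt$. This agrees with the previous notation on each $\mathcal E$.

LEMMA 5.4. *Under $\mathbb P$ the following hold.*

(i) *On each $\mathcal E$, the law of $(S_T,\mathbf L(T),\Pi_T\cap\,]\kappa,\infty[)$ is absolutely continuous with respect to*

$$ds\,d\mathbf l\ \mathbb P\big(\Pi^{\mathbf l}\cap\,]\kappa,\infty[\ \in\cdot\,\big).$$

*In particular, $(S_T,\mathbf L(T))$ has a density.*

(ii) *$\mathbb P(t_1=\psi(\Pi_T))=0$ for every measurable $\psi$.*

PROOF. By Lemmas 5.2(i) and 5.3 we may work under $\mathbb Q$, on $\mathcal E$, with a fixed number $n$ of large gaps. Put

$$\eta_{\mathbf l}=\{y:(y,u)\in\eta\text{ for some }u\le\mathbf a(y)\cdot\mathbf l\}.$$

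For fixed $\mathbf l$ this has the law of $\Pi^{\mathbf l}\cap\,]\kappa,\infty[$, while $\eta_{\mathbf L(T)}=\Pi_T\cap\,]\kappa,\infty[$.

By Lemma 5.3, the law of $(x_1,\dots,x_n,\mathbf L(T),\eta)$ is absolutely continuous with respect to the product of Lebesgue measure and the law of $\eta$. This product measure is preserved when $x_1$ is replaced by

$$x_1+\cdots+x_n+\sum_{y\in\eta_{\mathbf l}}e^{-y},$$

since that is a translation depending on the other coordinates. At $\mathbf l=\mathbf L(T)$ the new coordinate is $1-e^{-S_T}$. This proves (i).

For (ii), note that $\Pi_T$ is a function of $(x_1,\dots,x_n,\mathbf L(T),\eta)$. Given the lengths and $\eta$, the event in question puts $(t_1,\mathbf L(T))$ on the graph of a measurable function, which is a null set. $\square$

5.3. *The full range.* Let $N(y)=\#\{j:P_j\ge e^{-y}\}$, and let $N_T$ be the counting function of $\Pi_T$. Then

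$$N(y)=N_T(y)+N'(y-S_T), \tag{19}$$

where $N'$ is derived from $(S_{T+t}-S_T,t\ge0)$ and is independent of the path up to time $T$.

PROOF OF THEOREM 5.1. Let $A\in\mathcal T_P$. Then $\mathbf 1_A=H_0(P_1,P_2,\dots)$ a.s., where $H_0$ is a Borel indicator unaffected by changes of finitely many arguments. For a nondecreasing right-continuous function $n:[0,\infty[\,\to\mathbb Z$, let $H(n)$ be the value of $H_0$ at the sequence $\exp(-\inf\{y:n(y)\ge j\})$, $j\ge1$. Then $\mathbf 1_A=H(N)$, and $H$ takes equal values at functions which agree for large $y$.

Let $M^{\mathbf l}$ be the counting function of $\Pi^{\mathbf l}$. For a counting function $n'$ put

$$h(s,\mathbf l,n')=\mathbb E\,H\big(M^{\mathbf l}+n'(\cdot-s)\big).$$

If $\mathbf a(\infty)\cdot\mathbf l>0$, then $M^{\mathbf l}$ is a standard Poisson process run with a continuous unbounded clock. Its tail is trivial by the Hewitt–Savage law. Moreover, two independent copies started at different integers meet a.s., so they can be coupled to agree eventually. Hence, a.s.,

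$$H\big(k+M^{\mathbf l}+n'(\cdot-s)\big)=h(s,\mathbf l,n')\qquad\text{for all }k\in\mathbb Z. \tag{20}$$

Property (20) depends only on the restriction of $\Pi^{\mathbf l}$ to $]\kappa,\infty[$. Also $\mathbf a(\infty)\cdot\mathbf L(T)=\int_0^Te^{-\alpha S_t}\,dt>0$. By Lemma 5.4(i), for each fixed $n'$, (20) holds a.s. with $(S_T,\mathbf L(T),N_T)$ in place of $(s,\mathbf l,M^{\mathbf l})$. By (19) and independence,

$$\mathbf 1_A=h(S_T,\mathbf L(T),N')\qquad\text{a.s.}$$

Since $\mathbf L(T)=\mathbf L-\int_T^\infty\mathbf f(S_t)\,dt$, we can write $\mathbf 1_A=h_T(\mathbf L,(S_t)_{t\ge T})$ a.s. for every integer $T\ge1$. Put $h_\infty=\limsup_Th_T$. For each fixed $\mathbf l$, the variable $h_\infty(\mathbf l,(S_t)_{t\ge1})$ is a tail function of $S$. By the Hewitt–Savage law it equals a.s. its expectation $\bar h(\mathbf l)$. By Fubini's theorem, a.s. this equality holds for Lebesgue-almost every $\mathbf l$.

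The pair $(S_1,\mathbf L(1))$ has a density. By the Markov property, the conditional law of $\mathbf L(1)$ given $(S_t)_{t\ge1}$ is absolutely continuous, and hence so is that of $\mathbf L$. This proves (i). It also allows the substitution $\mathbf l=\mathbf L$, which gives $\mathbf 1_A=\bar h(\mathbf L)$ a.s. and proves (ii).

If (iii) failed, a measurable choice of an atom would give a function of $(P_j)$ equal to $\widetilde{\mathcal R}$ with positive probability. As $\widetilde{\mathcal R}$ determines $S$, some function of $(P_j)$ would equal $t_1$ with positive probability. But $\Pi_T$ determines $S_T$, so by (19) the sequence $(P_j)$ is a function of $\Pi_T$ and $N'$. Conditioning on $N'$ contradicts Lemma 5.4(ii). $\square$

**6. The dichotomy.** For nonoscillating densities the lower and upper bounds for the tail coincide.

THEOREM 6.1. *Suppose that $0<\alpha<1$ and that* (5) *holds with $m$ nonoscillating. Then $\mathcal T_K=\mathcal T_P$, and there are two cases.*

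(i) *No nonzero polynomial satisfies* (6). *Then $\mathcal T_K=\sigma(S)$. In particular, $\widetilde{\mathcal R}$ is a.s. a measurable function of the frequencies.*

(ii) *The solutions of* (6) *are the multiples of a monic polynomial*

$$p_\nu(z)=\prod_i(z-\beta_i)^{r_i},\qquad\alpha=\beta_1>\beta_2>\cdots\ge\alpha/2.$$

*Then*

$$\mathcal T_K=\sigma\big(L^{(\beta_i,k)},\ 0\le k<r_i\big),$$

*these $\deg p_\nu$ variables have a joint density, and the conditional law of $\widetilde{\mathcal R}$ given the frequencies has a.s. no atoms.*

PROOF. The two cases are exhaustive by Lemma 4.1. Proposition 4.2 gives the lower bound for $\mathcal T_K$ in each case, and Lemma 2.1 gives $\mathcal T_K\subset\mathcal T_P\subset\sigma(S)$. In case (ii), by (12), Theorem 5.1 applies with $m_0=m$ and $p=p_\nu$. $\square$

In particular, the limit in (2) accounts for the whole tail only when the Lévy density is close to a stable one.

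COROLLARY 6.2. *Under the assumptions of Theorem* 6.1, *$\mathcal T_K=\sigma(L^{(\alpha)})$ if and only if*

$$\int^\infty\big(\sqrt{m(y)}-ce^{\alpha y/2}\big)^2dy<\infty\qquad\text{for some }c>0.$$

PROOF. In both cases of the theorem $L^{(\alpha)}$ is $\mathcal T_K$-measurable. Sufficiency then follows from Theorem 5.1 with $m_0=c^2e^{\alpha y}$ and $p=z-\alpha$.

Conversely, suppose that $\mathcal T_K=\sigma(L^{(\alpha)})$. The variable $L^{(\alpha)}$ has a density [2]. By the Markov property it also has a conditional density given $(S_t)_{t\le1}$. In case (i) we would have $S_1=\psi(L^{(\alpha)})$, so $\psi^{-1}\{s\}$ would have positive Lebesgue measure for almost every value $s$ of $S_1$. This is impossible, because the law of $S_1$ has no atoms.

So case (ii) holds, and the joint density forces $p_\nu=z-\alpha$. For $v=\sqrt m$, condition (6) then says that $r=v'-\alpha v/2$ is square-integrable near infinity. Thus

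$$v(y)=ce^{\alpha y/2}-\int_y^\infty e^{\alpha(y-w)/2}r(w)\,dw.$$

The last term is square-integrable, and $c>0$ because $v\to\infty$. $\square$

The dichotomy can also be seen in a single large sample. Let $\pi_{k,n}$ be the highest probability with which the left-to-right order of the $k$ largest parts of $\mathcal C_n$ can be guessed from the unordered parts.

COROLLARY 6.3. *The limit $\pi_k=\lim_n\pi_{k,n}$ exists. For a rigid composition, $\pi_k=1$ for all $k$. In case* (ii) *of Theorem* 6.1, *$\pi_k\to0$ as $k\to\infty$.*

PROOF. The increments of $S$ have no atoms, so the frequencies $P=(P_j)$ are a.s. distinct. For large $n$ the order of the $k$ largest parts is therefore the order $O_k$ of the $k$ longest gaps. Given $P$, the unordered parts are independent of $O_k$. Hence

$$\limsup_n\pi_{k,n}\le\mathbb E\max_o\mathbb P(O_k=o\mid P).$$

The ranked parts divided by $n$ converge a.s. to $P$, and the best guess based on $P$ can be approximated in probability by a.s. continuous rules. So the right side is the limit of $\pi_{k,n}$. It equals 1 in the rigid case. In case (ii), the variables $O_k$ generate refining finite partitions and, together with $P$, determine $\widetilde{\mathcal R}$. As the conditional law has no atoms, the maximum decreases to 0 a.s. $\square$

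EXAMPLES. In the following, $0<\alpha<1$ and the formulas for $m$ need hold only for large $y$.

For the two-parameter family, $\tilde\nu[x,1]=x^{-\alpha}(1-x)^\theta$ with $\theta>0$, we find $p_\nu=z-\alpha$, in agreement with [12].

For $m=e^{\alpha y}+e^{\beta y}$ with $\beta<\alpha$, the tail is generated by $L^{(\alpha)}$ if $\beta<\alpha/2$. It is generated by the pair $(L^{(\alpha)},L^{(\beta,0)})$ if $\beta\ge\alpha/2$.

For $m=y^\rho e^{\alpha y}$, a polynomial with a zero of order exactly $k$ at $\alpha$ turns $m$ into a function asymptotic to a nonzero multiple of $y^{\rho-k}e^{\alpha y}$, unless $\rho\in\{0,\dots,k-1\}$. So $p_\nu=(z-\alpha)^{\rho+1}$ for $\rho=0,1,\dots$, and every other $\rho$ gives a rigid composition.

For $m=e^{\alpha y}+e^{\alpha y/2+\sqrt y}$, no nonzero polynomial satisfies (6). The composition is rigid, although (1) holds with constant $\ell$ and $\zeta$ is meromorphic with a single pole in $\operatorname{Re}z>\alpha/2$.

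Finally, $m=e^{\alpha y}+e^{\beta y}\cos\omega y$ is oscillating for $\omega\ne0$. If $\alpha/2<\beta<\alpha$, Theorems 3.1 and 5.1 still identify the tail. It is generated by $L^{(\alpha)}$ and the complex functional $L^{(\beta+i\omega,0)}$.

## APPENDIX

Fix $0<a<1$. Call a continuous kernel $k$ *admissible* if $|k(w)|\le C\min(e^{aw},e^w)$ for all real $w$.

LEMMA A.1. *Let $k$ be admissible and $a<\beta<1$.*

(i) *If $u$ is locally integrable, vanishes on the negative half-line, and satisfies $u'/u\to\beta$ at $+\infty$, then $k*u(y)/u(y)\to\widehat k(\beta)$ as $y\to\infty$.*

(ii) *If $\widehat k(\beta)=0$, then $k=(D-\beta)k_1$ with $k_1$ admissible and $\widehat k_1(z)=\widehat k(z)/(z-\beta)$.*

PROOF. (i) Choose $\varepsilon>0$ with $a<\beta-\varepsilon$ and $\beta+\varepsilon<1$. Choose $y_1$ such that $|u'/u-\beta|\le\varepsilon$ on $[y_1,\infty[$. In $\int k(w)u(y-w)\,dw$, the region $y-w<y_1$ contributes $O(e^{ay})=o(|u(y)|)$. On the remaining region, $u(y-w)/u(y)$ is at most $e^{-\beta w+\varepsilon|w|}$ and tends to $e^{-\beta w}$. Dominated convergence applies.

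(ii) Put

$$k_1(w)=\int_{-\infty}^we^{\beta(w-v)}k(v)\,dv=-\int_w^\infty e^{\beta(w-v)}k(v)\,dv.$$

The first expression is $O(e^w)$ and the second is $O(e^{aw})$. Differentiation gives $k_1'=\beta k_1+k$, from which the formula for the transform follows. $\square$
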